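# Stability of the Silhouette Operator: Optimal Recovery of Low-Rank Measures from Noisy Projections

Claude

*Autonomous unpublished manuscript*

## Abstract

Vandermeulen recently showed that $2k$ one-dimensional projections determine every compactly supported measure of rank at most $k$ on $\mathbb R^2$. He asked when such recovery is stable and whether further projections improve it. This work answers both questions. Suppose that $N$ projections of a mixture of $k\ge2$ product distributions on $[-1,1]^d$ are known to Wasserstein accuracy $\varepsilon$. For $N\ge N_0(d,k)$ and $\varepsilon\le N^{-3}$, the smallest achievable worst-case Wasserstein error is shown to be of order $N^{-1/(m-1)}/\log(1/\varepsilon)$, where $m=\min(d,2k-1)$. No smoothness, separation, or linear independence is assumed. When $d\le k$, and in particular in the plane, the order is determined for every $\varepsilon$. The original $2k$ directions have error of exact order $\log(1/\varepsilon)^{-1/2}$, while $k(2k+1)$ explicit directions attain $\log(1/\varepsilon)^{-1}$. For a mixture with linearly independent components, logarithmically many directions give a Lipschitz estimate and a nearly parametric estimation rate in every dimension.

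## 1 Introduction

In compressed sensing, the restricted isometry property guarantees that structured objects with nearly equal measurements are nearly equal. For low-rank matrices, a guarantee of this kind follows from injectivity by compactness. For infinite-dimensional models, injectivity and stability are separate problems, and recovery from data depends on stability.

This work concerns measures of the form
$$\mu=\sum_{i=1}^k\mu_{i,1}\times\cdots\times\mu_{i,d},\tag{1}$$
observed through a *silhouette*, that is, through finitely many one-dimensional linear pushforwards. For $d=2$, Vandermeulen [1] proved that $2k$ directions with slopes in geometric progression identify every compactly supported measure of this form. He also proved that the inverse map is weak$^*$ continuous on bounded sets, by an argument that gives no rate. Section 8 of [1] asks for stability estimates, and whether projections beyond those needed for identifiability improve them.

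The main result, Theorem 1, shows that $N$ suitably chosen projections known to accuracy $\varepsilon$ determine $\mu$ up to a Wasserstein error of order
$$\varepsilon^{2/(m+2)}+\frac{1}{N^{1/(m-1)}\log(1/\varepsilon)}.$$
Here $m=d$ for signed measures and $m=\min(d,2k-1)$ for mixtures of product distributions. Thus the exponents for mixtures stop deteriorating once $d$ reaches $2k-1$. The second term is optimal for all $d$ and $k$, and the whole expression is optimal when $d\le k$.

Theorem 3 shows that identifiability and optimal stability occur at different projection counts. The operator of [1] has modulus of continuity of exact order $\log(1/\varepsilon)^{-1/2}$, and for signed measures no $2k$ directions do better. Finitely many further directions raise the exponent from $1/2$ to $1$, and no finite collection goes beyond $1$. These slow rates are worst-case statements. Under the linear independence assumption used in [1], Theorem 4 gives a Lipschitz estimate.

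The main tool is a propagation-of-smallness inequality for holomorphic functions of finite rank (Proposition 13). Smallness on $O(L)$ prescribed lines spreads to the whole real plane with Hölder exponent $1-O(1/L)$. The proof uses two incommensurable dilations. One dilation is not enough, because theta functions then produce almost invisible measures.

## 2 Main Theorems

This section states the worst-case stability results. The matching lower bounds are stated in Section 6.

### 2.1 Notation and Definitions

Let $d\ge2$, and let $\|\eta\|$ denote the total variation norm of a measure $\eta$. A measure has *rank at most $k$* if it has the form (1) with finite signed factors. Two model classes on $[-1,1]^d$ are considered, each with an *effective dimension* $m$:

- $\mathcal R_k$, for $k\ge1$, consists of the signed measures of rank at most $k$ with $\|\mu\|\le1$. Here $m\triangleq d$.
- $\mathcal P_k$, for $k\ge2$, consists of the mixtures $\sum_{i=1}^kw_i\prod_j\mu_{i,j}$ of product probability measures. Here $m\triangleq\min(d,2k-1)$.

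Statements apply to both classes unless one is specified. Define
$$\|\eta\|_W\triangleq\sup\Big\{\int f\,d\eta:\ \operatorname{Lip}(f)\le1,\ |f(0)|\le1\Big\}.$$
For probability measures, $\|\mu-\nu\|_W$ is the $1$-Wasserstein distance. Write $\pi_v(x)=\langle v,x\rangle$, and let $\pi_v\#\eta$ denote the pushforward. For a finite set $V$ of unit vectors, the *modulus of stability* is
$$\omega_V(\varepsilon)\triangleq\sup\Big\{\|\mu-\nu\|_W:\ \max_{v\in V}\|\pi_v\#(\mu-\nu)\|_W\le\varepsilon\Big\},\qquad 0<\varepsilon\le\tfrac12,$$
where $\mu,\nu$ range over the model class. Directions are always normalized to unit length.

The letters $c,C$ denote positive constants that may change from line to line. These constants, and those implied by $\asymp$, depend only on $d$ and $k$ unless stated otherwise.

### 2.2 Optimal Stability of Silhouette Operators

**Theorem 1.** *There is $N_0=N_0(d,k)$ such that, for every $N\ge N_0$, some set $V$ of at most $N$ directions satisfies*
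$$\omega_V(\varepsilon)\le C\left(\varepsilon^{2/(m+2)}+\frac1{N^{1/(m-1)}\log(1/\varepsilon)}\right)\qquad\text{for all }0<\varepsilon\le\tfrac12.$$

The proof is given in Section 8. One set $V$ serves all noise levels, and each of its directions has at most $m$ nonzero coordinates. When $\varepsilon\le N^{-3}$, the first term is at most a constant times the second, because $2/(m+2)\ge1/(2(m-1))$. Theorem 6 and Proposition 7 therefore give the following.

**Corollary 2.** *Let $N\ge N_0$. If $\varepsilon\le N^{-3}$, then*
$$\inf_{|V|\le N}\omega_V(\varepsilon)\asymp\frac1{N^{1/(m-1)}\log(1/\varepsilon)}.$$
*If $d\le k$, then for all $0<\varepsilon\le\frac12$,*
$$\inf_{|V|\le N}\omega_V(\varepsilon)\asymp\varepsilon^{2/(d+2)}+\frac1{N^{1/(d-1)}\log(1/\varepsilon)}.$$

### 2.3 The Effect of Additional Projections

The directions of [1, Theorem 1] have slopes $b,bq,\ldots,bq^{2k-1}$ for some real $b\ne0$ and $0<|q|<1$.

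**Theorem 3.** *Let $d=2$.*

*(a) If $V$ consists of the $2k$ directions of [1, Theorem 1], then $\omega_V(\varepsilon)\asymp\log(1/\varepsilon)^{-1/2}$, with constants that also depend on $b$ and $q$.*

*(b) If $V$ consists of the $k(2k+1)$ directions with slopes $e^{i+j\sqrt2}$, where $i,j\ge0$ are integers and $i+j<2k$, then $\omega_V(\varepsilon)\asymp\log(1/\varepsilon)^{-1}$.*

The upper bounds are proved in Section 9.1. The lower bounds are cases of Theorems 8 and 6, respectively.

## 3 Lipschitz Stability Under Linear Independence

Much stronger stability holds at a fixed nondegenerate mixture. Fix a sequence $u_1,u_2,\ldots$ that is dense in the unit sphere. Let $V_J$ consist of $u_1,\ldots,u_J$ and the directions of $e_j+2^{-l}e_{j'}$ for $j\ne j'$ and $0\le l\le J$. Then $|V_J|\le d^2(J+1)$.

**Theorem 4.** *Let $\mu=\sum_{i=1}^kw_i\prod_j\mu_{i,j}\in\mathcal P_k$. Suppose that all $w_i>0$ and that $\mu_{1,j},\ldots,\mu_{k,j}$ are linearly independent for each $j$. There is a constant $C_\mu$ such that, for all $J\ge1$ and all $\nu\in\mathcal P_k$,*
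$$\|\mu-\nu\|_W\le C_\mu\Big(2^{-J}+\sum_{v\in V_J}\|\pi_v\#(\mu-\nu)\|_W\Big).$$

The directions do not depend on $\mu$, and no condition is placed on the components of $\nu$. The proof is given in Section 9.2.

## 4 Related Work

### 4.1 Mixture-of-Products Models

The closest work is [1]. Its Proposition 4 is a restricted isometry on each fixed finite-dimensional space of measures, with constants obtained by compactness. No modulus for the full class is given there.

The threshold $2k-1$ is familiar from the identifiability of mixtures with grouped samples [2]. Chen and Moitra [3] showed that moments of order $2k$ robustly determine mixtures of $k$ binary product distributions. Lemma 16 is a statement of that type, with linear dependence on the error.

### 4.2 Sliced Distances and Tomography

Estimates for arbitrary measures in terms of *all* their projections go back to Hahn and Quinto [4] and Bonnotte [5]. Bobkov and Götze [6] obtained the exponent $2/(d+2)$ for the maximum over directions, and Lemma 9 is essentially their smoothing step. Niles-Weed and Shkrob [7] showed that this exponent cannot be improved for arbitrary measures; see also [8]. Carlier, Figalli, Mérigot, and Wang [9] found the sharp exponent for the average over directions.

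For arbitrary measures and finitely many directions, an error term remains even when the data are exact [9, 10, 11]. Stable recovery from finitely many projections is known for point sets [12] and for sparse signals [13]. Those models have finitely many active parameters, whereas each factor in (1) is an arbitrary measure.

### 4.3 Other Related Topics

Testing linear independence with determinants of shifted or dilated functions, known as Casorati determinants, is classical; see [14]. Such a test is central to the proof in [1], and Proposition 12 is a quantitative form with two shifts. Lemma 15 uses the small nontrivial character sums of random subsets of a group, as in [15]. The examples in Theorem 6 are compactly supported versions of the frequency-localized construction in [1, Lemma 10].

## 5 Statistical Applications

Let $\mu\in\mathcal P_k$ and $n\ge2$. Suppose that $n$ independent observations from $\pi_v\#\mu$ are available for each $v\in V$, with empirical measure $\mu_{n,v}$. The observations for different directions may come from the same sample.

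**Corollary 5.** *(a) Let $N_0\le N\le n^{1/10}$, take $V$ from Theorem 1, and let $\mu_n$ minimize $\max_v\|\pi_v\#\nu-\mu_{n,v}\|_W$ over $\nu\in\mathcal P_k$. Then*
$$\sup_{\mu\in\mathcal P_k}\mathbb E\|\mu_n-\mu\|_W\le\frac C{N^{1/(m-1)}\log n}.$$
*If the samples for different directions are independent, no fixed set of $N$ directions and no estimator achieves a smaller order.*

*(b) Let $V=V_J$ with $J=\lceil\log_2n\rceil$, and let $\mu_n$ minimize $\sum_v\|\pi_v\#\nu-\mu_{n,v}\|_W$ over $\nu\in\mathcal P_k$. If $\mu$ is as in Theorem 4, then $\mathbb E\|\mu_n-\mu\|_W\le C_\mu n^{-1/2}\log n$.*

The objective in (b) has the same form as that of silhouette mixture estimation [1]. Here it is minimized over all of $\mathcal P_k$, and no claim is made about computation. The proof is given in Section 9.3.

## 6 Sharpness of the Main Theorems

The results of this section are proved in Section 10. The first applies to every finite set of directions.

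**Theorem 6.** *Let $|V|\le N$. For each integer $n\ge1$ there are $\mu,\nu$ in the model class with*
$$\|\mu-\nu\|_W\ge\frac c{N^{1/(m-1)}\,n},\qquad\max_{v\in V}\|\pi_v\#(\mu-\nu)\|\le Ce^{-n/2}.$$
*Consequently, $\omega_V(\varepsilon)\ge cN^{-1/(m-1)}/\log(1/\varepsilon)$.*

Thus no silhouette operator has a uniformly Hölder inverse on the model class, even when projections are compared in total variation.

**Proposition 7.** *If $d\le k$, then $\omega_V(\varepsilon)\ge c\,\varepsilon^{2/(d+2)}$ for every $V$.*

The last result shows that the minimal projection count is incompatible with optimal stability for signed measures. It also shows that lengthening the progression of [1] does not improve the exponent.

**Theorem 8.** *Let $d=2$. Suppose either that the class is $\mathcal R_k$ and $|V|\le2k$, or that the slopes of $V$ lie in $\{bq^l:l\in\mathbb Z\}$ with $b\ne0$ and $0<|q|<1$. Then $\omega_V(\varepsilon)\ge c_V\log(1/\varepsilon)^{-1/2}$ for some $c_V>0$.*

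## 7 Directions for Future Research

For $d>k$, the exponent $2/(m+2)$ in the first term of Theorem 1 is not shown to be optimal. This term matters only when $N>\varepsilon^{-1/3}$. The dependence of $N_0$ and the other constants on $d$ and $k$ has not been optimized.

For $\mathcal R_k$ in the plane, the least number of directions with modulus of order $1/\log(1/\varepsilon)$ lies between $2k+1$ and $k(2k+1)$. It would be useful to know whether a number linear in $k$ suffices, and whether random directions attain this modulus.

## 8 Proof of Optimal Stability

Put $r=2k$ and $U=\log(1/\varepsilon)$. The Fourier transform is $\widehat\eta(\xi)=\int e^{-\mathrm i\langle\xi,x\rangle}d\eta(x)$. Testing against the functions $\cos(tx+\theta)$ gives
$$|\widehat\eta(tv)|\le\max(1,|t|)\,\|\pi_v\#\eta\|_W,\qquad t\in\mathbb R.\tag{2}$$
For complex $t$ in a bounded set, the same bound holds with a constant in place of $\max(1,|t|)$.

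### 8.1 Preliminaries

Fix a real, even Schwartz function $\kappa$ on $\mathbb R^m$ with $0\le\widehat\kappa\le1$, such that $\widehat\kappa=1$ on $[-\frac12,\frac12]^m$ and $\widehat\kappa=0$ outside $[-1,1]^m$. Write $\kappa_M(x)=M^m\kappa(Mx)$.

**Lemma 9.** *If $\eta$ is supported on $[-1,1]^m$, $\|\eta\|\le2$, and $M\ge1$, then*
$$\|\eta\|_W\le\frac CM+C\,\mathcal E(M)^{1/2},\qquad\mathcal E(M)\triangleq\int_{[-M,M]^m}\frac{|\widehat\eta(\xi)|^2}{1+|\xi|^2}\,d\xi.$$

**Proof.** After multiplication by a fixed cutoff, a test function $f$ has Lipschitz constant and $H^1$ norm at most $C$. Then $|f-f*\kappa_M|\le C/M$. By Fourier inversion and the Cauchy–Schwarz inequality, $|\int f*\kappa_M\,d\eta|\le C\mathcal E(M)^{1/2}$. ∎

Cartan's estimate [16, Lecture 11] states the following. Let $\varphi$ be holomorphic and bounded by $B$ on $|z|\le2eR$, with $|\varphi(0)|=1$, and let $0<\tau<1$. Then $\log|\varphi|\ge-\log(15e^3/\tau)\log B$ on $|z|\le R$, outside discs whose radii sum to at most $\tau R$.

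**Lemma 10.** *Let $A\ge1$, and let $\varphi$ be a vector-valued holomorphic function with $\|\varphi\|\le1$ on $|z|<20A$.*

*(a) Suppose that $\|\varphi(z_0)\|\ge e^{-K}$ for some $|z_0|\le A$, and let $0<a\le1$. Then $\|\varphi\|\ge\exp(-C_AK\log(e/a))$ on $|z|\le A$, outside discs whose radii sum to at most $a/10$.*

*(b) Suppose that $\|\varphi\|\le\delta$ on a subset of length at least $\frac12$ of a segment in $|z|\le A$. Then $\|\varphi\|\le\delta^{1/C_A}$ on $|z|\le A$.*

**Proof.** For (a), apply Cartan's estimate about $z_0$ to the normalized component of $\varphi$ along $\varphi(z_0)$, with $R=2A$ and $\tau=a/(20A)$. For (b), take $a=1$ and let $z_0$ maximize $\|\varphi\|$ on $|z|\le A$. The exceptional discs cannot cover the given subset. ∎

**Lemma 11.** *Every $p$-dimensional space $E$ of bounded functions on a set has a basis $\ell_1,\ldots,\ell_p$ with $|\ell_i|\le2$, and points $x_1,\ldots,x_p$, such that $\varphi=\sum_i\varphi(x_i)\ell_i$ for all $\varphi\in E$.*

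**Proof.** Take any basis $(\varphi_i)$, choose points at which $|\det[\varphi_i(x_j)]|$ is at least half its supremum, and apply Cramer's rule. ∎

### 8.2 A Quantitative Rank Criterion

Define
$$H_p\triangleq\{i+j\sqrt2:\ i,j\in\mathbb Z_{\ge0},\ i+j<p\},\qquad H\triangleq H_r,\qquad A\triangleq2r+4.$$
The next proposition controls a function of rank $r$ by its values on the lines $u=s+h$, $h\in H$. The logarithmic dependence on $a$ will be needed near the coordinate axes.

**Proposition 12.** *Let $0<a\le1$, $\lambda=\log(e/a)$, and $K\ge1$. Let $\Psi(s,u)$ be defined and bounded by $1$ for $s\in[0,a]$ and $|u|<30A$. Suppose that $\Psi$ is holomorphic in $u$ and is a sum of at most $r$ products of a function of $s$ and a function of $u$. Then there is a set $E\subset[0,a]$ of length at least $4a/5$ such that*
$$|\Psi(s,u)|\le\exp(C\lambda^{r+1}K)\max_{h\in H}|\Psi(s,s+h)|+2re^{-K},\qquad s\in E,\ |u|\le A.$$

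**Proof.** Apply Lemma 11 to the span of the functions $\Psi(\cdot,u)$. This gives $\Psi(s,u)=f(s)^\top g(u)$, where $g$ is holomorphic with values in $\mathbb C^r$, $\|g\|\le1$, and $\|f\|\le2r$.

For $B\subset H$, let $X_B(s)$ be the matrix with columns $g(s+h)$, $h\in B$. Let $W_B(s)$ be the exterior product of these columns, with $W_\emptyset=1$. Then $W_B$ is holomorphic and bounded by $1$ on $|s|<20A$. Its norm is the product of the singular values of $X_B(s)$, so the least singular value is at least $c\|W_B(s)\|$.

*Step 1: choice of shifts.* Put $K_p=(\Gamma\lambda)^pK$, where $\Gamma$ is a large constant depending only on $r$. Until the last sentence of the proof, the other constants do not depend on $\Gamma$. Take the largest $p\le r$ for which some $p$-element set $B\subset H_p$ satisfies
$$\max_{|s|\le A}\|W_B(s)\|\ge e^{-K_p}.$$
If $p=0$, then $\|g\|\le e^{-K_1}$ on $|u|\le A$ and the conclusion is immediate. Assume $p\ge1$, fix such a set $B$, and put $\beta=e^{-K_{p+1}}$.

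*Step 2: the span of the columns is almost constant.* It will be shown that some orthogonal projection $\Pi_0$ of rank $p$ satisfies
$$\|g(u)-\Pi_0g(u)\|\le\beta^c,\qquad|u|\le A.\tag{3}$$
If $p=r$, take the identity. Otherwise, maximality of $p$ gives
$$\|W_B(s)\wedge g(s+h+\tau)\|\le\beta,\qquad|s|\le A,\ h\in B,\ \tau\in\{1,\sqrt2\}.$$
Apply Lemma 10(a) to $W_B$ with parameter $1$. For some $y\in[0,1]$, the segment $\Sigma=\mathrm iy+[0,1+\sqrt2]$ misses all the exceptional discs. Hence $\|W_B\|\ge w\triangleq e^{-CK_p}$ everywhere on $\Sigma$.

For $s\in\Sigma$, let $\Pi(s)$ be the orthogonal projection onto the range of $X_B(s)$. These projections have equal rank, so
$$\|\Pi(s)-\Pi(s')\|=\|(I-\Pi(s))\Pi(s')\|\le Cw^{-1}\|(I-\Pi(s))X_B(s')\|.$$
The right side is at most $Cw^{-1}|s-s'|$, since $g'$ is bounded on $|u|\le A$. If $s'=s+\tau$ with $\tau\in\{1,\sqrt2\}$, it is also at most $C\beta w^{-2}$. Indeed, each column of $X_B(s+\tau)$ lies within $\beta/w$ of the range of $X_B(s)$.

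Starting from $\mathrm iy$, repeatedly add $1$ or subtract $\sqrt2$ so as to remain in $\mathrm iy+[0,1+\sqrt2)$. This is a circle rotation with rotation number $\sqrt2-1$, which has bounded partial quotients. The first $Q$ points of the orbit are therefore $C/Q$-dense in $\Sigma$. With $\Pi_0=\Pi(\mathrm iy)$ and $Q=\lceil\beta^{-1/2}\rceil$,
$$\|\Pi(s)-\Pi_0\|\le Cw^{-2}(Q\beta+Q^{-1})\le\beta^{1/4},\qquad s\in\Sigma,$$
provided that $\Gamma$ is large. For $h\in B$, the holomorphic function $(I-\Pi_0)g$ is thus bounded by $\beta^{1/4}$ on $\Sigma+h$. Lemma 10(b) gives (3).

*Step 3: interpolation.* By Lemma 10(a), $\|W_B\|\ge w'\triangleq e^{-C\lambda K_p}$ on a set $E\subset[0,a]$ of length at least $4a/5$. Fix $s\in E$. For large $\Gamma$, (3) shows that $\Pi_0X_B(s)$ has least singular value at least $cw'$. It therefore maps onto the range of $\Pi_0$.

For $|u|\le A$, choose $z$ with $\Pi_0X_B(s)z=\Pi_0g(u)$ and $\|z\|\le C/w'$. By (3),
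$$\|g(u)-X_B(s)z\|\le C\beta^c/w'\le e^{-K}.$$
Multiplying by $f(s)^\top$ and using $K_p\le(\Gamma\lambda)^rK$ completes the proof. ∎

### 8.3 Propagation of Smallness from Finitely Many Lines

For an integer $L\ge1$, let $\mathcal A_L$ be the set of directions $(1,\pm b)$ and $(\pm b,1)$ with
$$b=(n/L)^2e^{h/n},\qquad1\le n\le L,\ h\in H.$$
It has at most $CL$ elements, and they become denser toward the axes.

**Proposition 13.** *Let $L\ge L_0(r)$ and $0<\delta\le1$. Let $\Phi$ on $\mathbb C^2$ be a sum of at most $r$ products of entire functions of one variable, with $|\Phi(z)|\le1$ for $|\operatorname{Im}z|\le1$. Suppose that $|\Phi|\le\delta$ on the lines $\mathbb Rv$, $v\in\mathcal A_L$, and at all real points with $|x|\ge1$. Then $\sup_{\mathbb R^2}|\Phi|\le C\delta^{1-C/L}$.*

**Proof.** Let $S=\sup_{\mathbb R^2}|\Phi|$, and assume $S>\delta$. The supremum is attained at a nonzero point $(T,y_0)$ of the unit disc. By symmetry, assume $0\le y_0\le T$. Put $\sigma=1+\log(1/S)$. The three-lines theorem, applied to $\zeta\mapsto\Phi(x+\zeta u)$ for real $x$ and real unit vectors $u$, gives
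$$|\Phi(z)|\le Se^{\sigma|\operatorname{Im}z|},\qquad|\operatorname{Im}z|\le1.\tag{4}$$
Choose $1\le n\le L$ with $((n-1)/L)^2\le y_0/T\le(n/L)^2$, and put $a=(n/L)^2$ and $\rho=Ta/n$. Then
$$|y_0-Ta|\le2\rho,\qquad\rho\le\sqrt a/L.$$

By (4) and Cauchy's estimate, $|\partial_y\Phi|\le e\sigma S$ on $\mathbb R^2$. If $\sigma\rho\le\frac1{12}$, it follows that $\delta\ge|\Phi(T,Ta)|\ge S/2$, which suffices.

Now suppose that $K_0\triangleq\sigma\rho>\frac1{12}$. All points used below have imaginary part at most $C_1\rho$, where $C_1$ depends only on $r$. Take $L_0\ge C_1$, so that (4) applies to them. The function
$$\Psi(s,u)\triangleq S^{-1}e^{-C_1K_0}\,\Phi\big(Te^{s/n},\,Tae^{u/n}\big)$$
is then bounded by $1$ for complex $|s|<20a$ and $|u|<30A$. For real $s$ and $h\in H$, the point $(Te^{s/n},Tae^{(s+h)/n})$ lies on a prescribed line, so $|\Psi(s,s+h)|\le\delta/S$.

The function $z\mapsto S^{-1}e^{-C_1K_0}\Phi(T,Ta+\rho z)$ is bounded by $1$ on $|z|<40$. It has modulus $e^{-C_1K_0}$ at a point of $[-2,0]$. By Lemma 10(a), it has modulus at least $e^{-CK_0}$ at some $z\in[0,1]$. Equivalently, $|\Psi(0,u_0)|\ge e^{-CK_0}$ for $u_0=n\log(1+z/n)\in[0,1]$.

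Lemma 10(a), applied to $z\mapsto\Psi(az,u_0)$, now shows that $|\Psi(s,u_0)|\ge e^{-CK_0}$ on a subset of $[0,a]$ of length at least $4a/5$. Apply Proposition 12 with $K$ a large constant multiple of $K_0$, so that $2re^{-K}$ is at most half this lower bound. The two subsets of $[0,a]$ intersect, and so
$$\delta/S\ge\exp(-C\lambda^{r+1}K_0)\ge\exp(-C\sigma/L).$$
The last step holds because $\sqrt a\,\log^{r+1}(e/a)$ is bounded. Thus $S\le\delta(e/S)^{C/L}\le C\delta^{1-C/L}$. ∎

Define sets of unit vectors in $\mathbb R^j$ by
$$D_1=\{1\},\qquad D_j=\{(v_1u,v_2):\ u\in D_{j-1},\ v\in\mathcal A_L\}.$$
Then $|D_m|\le CL^{m-1}$.

**Proposition 14.** *Let $L\ge L_0$. Let $\eta$ be a measure of rank at most $r$ on $[-1,1]^m$, with $\|\eta\|\le2$ and $\|\pi_v\#\eta\|_W\le\varepsilon$ for all $v\in D_m$. Then*
$$|\widehat\eta(\xi)|\le C\varepsilon(1+|\xi|)\exp\big(C(|\xi|+U)/L\big),\qquad\xi\in\mathbb R^m.$$

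**Proof.** Fix $\xi$, and put $M=2(1+|\xi|)$, $x^*=\xi/M$, and $n=\lceil U\rceil$. With $\operatorname{sinc}t=(\sin t)/t$, define
$$G(z)=e^{-C_0(M+n)}\,\widehat\eta(Mz)\prod_{j=1}^m\operatorname{sinc}^n\big(2e\sqrt m\,(z_j-x_j^*)\big).$$
This is a sum of at most $r$ products, and for large $C_0$ it is bounded by $1$ on $|\operatorname{Im}z|\le1$. Put $\delta=M\varepsilon e^{-C_0(M+n)}$. At real points with $|x|\ge1$, the product of sinc functions is at most $e^{-n}\le\varepsilon$, so $|G|\le\delta$ there. By (2), $|G|\le\delta$ also holds on the lines $\mathbb Rv$, $v\in D_m$.

Let $\delta_j$ be the larger of $\delta$ and the supremum of $|G(tu,x')|$ over $u\in D_j$, $t\in\mathbb R$, and $x'\in\mathbb R^{m-j}$. Then $\delta_m=\delta$. For $u\in D_{j-1}$ and $x'\in\mathbb R^{m-j}$, apply Proposition 13 to $(t,y)\mapsto G(tu,y,x')$. This gives $\delta_{j-1}\le C\delta_j^{1-C/L}$. Hence $|G(x^*)|\le\delta_1\le C\delta^{1-C/L}$. Since $\log(1/\delta)\le C(M+U)$, the claim follows. ∎

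### 8.4 Averaging and Reduction to Marginals

The exponential factor in Proposition 14 can be removed in mean square by adding a second set of directions.

**Lemma 15.** *Fix $m\ge2$ and $r',D\ge1$. For each integer $L\ge2$ there is a set $D'_m$ of at most $CL^{m-1}$ directions with the following property. Let $\Theta:[-1,1]^m\to[-1,1]$ be $L^D$-Lipschitz and a sum of at most $r'$ products of complex functions of one variable. If $\Theta\le0$ on the lines $\mathbb Rv$, $v\in D'_m$, then $\int\Theta\le CL^{-1/4}$. Here $C$ depends on $m,r',D$.*

**Proof.** By reflecting the directions, it suffices to treat $[0,1]^m$. Put $h=L^{-D-1}$ and $n=\lceil h^{-1}\log L\rceil$. For $p\in\{0,\ldots,n-1\}^m$, identified with $\mathbb Z_n^m$, let
$$T(p)=\Theta(e^{-hp_1},\ldots,e^{-hp_m})\prod_je^{-hp_j}.$$
A Riemann sum in logarithmic coordinates gives $\int_{[0,1]^m}\Theta=(nh)^m\,\overline T+O(1/L)$, where $\overline T$ is the mean of $T$.

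By Hoeffding's inequality and a union bound, there are $b_1,\ldots,b_L\in\mathbb Z_n$ over which every nontrivial character has average at most $\beta=C\sqrt{\log n/L}$ in modulus. By Parseval's identity, if $|\varphi|\le2$ on $\mathbb Z_n$, then $s\mapsto L^{-1}\sum_l\varphi(s+b_l)$ is within $2\beta$ of the mean of $\varphi$ in root mean square.

Lemma 11, applied in each variable, writes $T$ as a sum of at most $(r')^m$ products of functions bounded by $2$. Replacing one factor at a time by its mean gives
$$\Big|\overline T-\frac1{nL^{m-1}}\sum_{s,l_2,\ldots,l_m}T(s,s+b_{l_2},\ldots,s+b_{l_m})\Big|\le C\beta.$$
In this sum, each integer $p_j-p_1$ equals $b_l$ or $b_l-n$ for some $l$. The corresponding points of the cube therefore lie on at most $(2L)^{m-1}$ lines through the origin. Take these as the prescribed lines. The sum is then nonpositive, so $\overline T\le C\beta$. Since $nh\le C\log L$ and $\log n\le C\log L$, the lemma follows. ∎

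**Lemma 16.** *Let $\mu,\nu\in\mathcal P_k$ and $d>m=2k-1$. Let $\eta=\mu-\nu$, and let $\eta_S$ denote its marginal on a set $S$ of coordinates. Then $\|\eta\|_W\le(2d+1)^m\max_{|S|=m}\|\eta_S\|_W$.*

**Proof.** Write $\eta=\sum_{i=1}^rc_i\prod_j\rho_{i,j}$ with probability measures $\rho_{i,j}$. Let $E_{i,j}$ be the operator that integrates the $j$th variable of a function against $\rho_{i,j}$. It does not increase Lipschitz constants.

Expand a $1$-Lipschitz function $f$ by visiting $j=1,\ldots,d$ in order, with a counter $i$ that starts at $1$. At coordinate $j$, use $I=E_{i,j}+(I-E_{i,j})$, and increase the counter on the second branch. Stop a branch if its counter exceeds $r$.

A stopped branch contains commuting factors $I-E_{i,j_i}$ for all $i\le r$. The $i$th of these makes the integral against the $i$th product measure vanish, so the branch integrates to zero against $\eta$.

Every other branch corresponds to a set $S$ of at most $r-1=m$ coordinates at which the counter increased. It yields a $2^{|S|}$-Lipschitz function of those coordinates alone. Since $\eta$ has total mass zero, summing over $S$ proves the bound. ∎

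### 8.5 Proof of Theorem 1

First let $\eta$ be a measure of rank at most $r$ on $[-1,1]^m$ with $\|\eta\|\le2$. Take $D'_m$ from Lemma 15 with $r'=r^2+1$ and $D=4(m+2)$. Suppose that $\|\pi_v\#\eta\|_W\le\varepsilon$ for all $v\in D_m\cup D'_m$. Put
$$\gamma=\frac1{16(m+2)},\qquad M=\min\big(\varepsilon^{-2/(m+2)},\ c_1LU\big).$$
It will be shown that $\|\eta\|_W\le C/M$. This is trivial if $M<1$. Otherwise, by Lemma 9, it suffices to prove $\mathcal E(M)\le CM^{-2}$. If $c_1\le1$ is small and $L_0$ is large, Proposition 14 gives
$$|\widehat\eta(\xi)|\le C\varepsilon^{1-\gamma}(1+|\xi|),\qquad\xi\in[-M,M]^m.\tag{5}$$

Suppose first that $\varepsilon\le L^{-2(m+2)}$. Then $M^{m+2}\le\varepsilon^{-1/2}U^{m+2}$, and (5) gives $\mathcal E(M)\le C\varepsilon^{2-2\gamma}M^m\le CM^{-2}$.

Suppose next that $\varepsilon>L^{-2(m+2)}$. For $1\le R\le M$, define
$$\Theta(x)=\frac{|\widehat\eta(Rx)|^2-m\varepsilon^2R^2}{C_2\,\varepsilon^{2-2\gamma}R^2},\qquad x\in[-1,1]^m.$$
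For large $C_2$, (5) gives $|\Theta|\le1$. Since $\widehat\eta$ and its gradient are bounded, $\Theta$ has Lipschitz constant at most $\varepsilon^{-2}\le L^D$. By (2), $\Theta\le0$ on the lines of $D'_m$. Lemma 15 and the bound $\varepsilon^{-2\gamma}\le L^{1/4}$ give
$$\int_{[-R,R]^m}|\widehat\eta|^2\le C\varepsilon^2R^{m+2}.$$
Summing over the dyadic shells with $R=M,M/2,\ldots\ge1$ yields $\mathcal E(M)\le C\varepsilon^2M^m\le CM^{-2}$.

If $m=d$, apply this to $\eta=\mu-\nu$. If $m<d$, place a copy of $D_m\cup D'_m$ on each set of $m$ coordinates, apply the estimate to each marginal, and use Lemma 16. In both cases at most $C_3L^{m-1}$ directions are used. Taking $L=\lfloor(N/C_3)^{1/(m-1)}\rfloor$ completes the proof. ∎

## 9 Proofs of the Planar, Lipschitz, and Statistical Results

### 9.1 Upper Bounds in Theorem 3

Let $\eta=\mu-\nu$ satisfy $\|\pi_v\#\eta\|_W\le\varepsilon$ for all $v\in V$. It suffices to treat small $\varepsilon$.

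**Part (a).** Write $F(x,y)=\widehat\eta(x,by)=\sum c_{ij}x^iy^j$, so that $|c_{ij}|\le2|b|^j/(i!\,j!)$. The hypothesis gives $|F(t,q^lt)|\le C\varepsilon$ for complex $|t|\le1$ and $0\le l<r$.

For a large integer $n$, let $F_n$ be the part of the series with $i,j\le3n$. The polynomials $F_n(x,\cdot)$ span a space $E$ of dimension $p\le r$. It will be shown that some $\rho\in[e^{-Cn},e^{-n}]$ satisfies
$$\max_{|y|=\rho}|g(y)|\le e^{Cn}\max_{0\le l<r}|g(q^lt)|,\qquad g\in E,\ |t|=\rho.\tag{6}$$

Assume $p\ge1$. Let $P_I$ be the maximal minors of the coefficient matrix of a basis of $E$, indexed by the $p$-element sets $I\subset\{0,\ldots,3n\}$. Let $w(I)$ be the sum of the elements of $I$. The convex function $s\mapsto\max_I(\log|P_I|+w(I)s)$ has at most $3rn$ breakpoints. Hence, given a large constant $\Lambda$, there is $\rho$ in the stated range such that a single set $I$ attains the maximum throughout $|s-\log\rho|\le\log\Lambda$. For every $I'$, it follows that
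$$|P_{I'}|\rho^{w(I')}\le\Lambda^{-|w(I')-w(I)|}\,|P_I|\rho^{w(I)}.$$
By Cramer's rule, $E$ has a basis
$$g_i(y)=(y/\rho)^i+\sum_{j\notin I}\gamma_{ij}(y/\rho)^j,\qquad i\in I,\quad|\gamma_{ij}|\le\Lambda^{-|i-j|}.$$
Thus $g_i(q^lt)=(t/\rho)^iq^{li}(1+O(1/\Lambda))$ for $|t|=\rho$ and $l<p$.

The largest term in the expansion of the Vandermonde determinant $\det[q^{li}]$ has modulus $\prod_{i<i'}|q|^i$, the product being over pairs in $I$. The determinant itself is at least $(1-|q|)^{r^2}$ times this in modulus. For large $\Lambda$, the matrix $[g_i(q^lt)]$ therefore has bounded entries and determinant of modulus at least $e^{-Cn}$. Inverting it proves (6).

Applying (6) to $F_n(t,\cdot)$ gives $|F_n(t,y)|\le e^{Cn}(\varepsilon+\rho^{3n})$ for $|t|=|y|=\rho$. By Cauchy's estimate,
$$|c_{ij}|\le\varepsilon e^{Cn^2}+e^{Cn-n^2},\qquad i,j\le n.$$
For $n=\lfloor c\sqrt U\rfloor$, this is at most $Ce^{-n^2/2}$. Using the factorial bound for the other coefficients gives $|\widehat\eta|\le Ce^{-n}$ on $[-n/20,n/20]^2$. Lemma 9 yields $\|\eta\|_W\le C/n$. ∎

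**Part (b).** For $M\ge1$ and large $C_0$, the function $\Psi(s,u)=e^{-C_0M}\widehat\eta(Me^s,Me^u)$ is bounded by $1$ on $|s|,|u|<30A$. By (2), $|\Psi(s,s+h)|\le C\varepsilon$ for $s\in[0,1]$ and $h\in H$.

Apply Proposition 12 with $a=1$ and $K=cU$, and then Lemma 10(b) in the variable $s$. This gives $|\Psi|\le C\varepsilon^c$ on $[0,1]^2$. Equivalently, $e^{-C_0M}\widehat\eta(Mz)$ is at most $C\varepsilon^c$ in modulus on $[1,e]^2$. Lemma 10(b), applied in each variable, gives $|\widehat\eta|\le Ce^{C_0M}\varepsilon^c$ on $[-M,M]^2$. Lemma 9, with $M$ a small constant multiple of $U$, completes the proof. ∎

### 9.2 Proof of Theorem 4

Let $\Delta$ be the expression in parentheses in the theorem. Constants may depend on $\mu$. It may be assumed that $\Delta$ is small, and hence that $J$ is large. For each $n$, finitely many of the powers $\langle u_l,x\rangle^n$ span the forms of degree $n$. Thus $\int\varphi\,d(\mu-\nu)=O(\Delta)$ for every fixed polynomial $\varphi$.

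*Step 1: aligning the components.* Choose polynomials $\varphi_{i,j}$ with $\int\varphi_{i,j}\,d\mu_{i',j}=\mathbb 1(i=i')$. Write $\nu=\sum_iw'_i\prod_j\nu_{i,j}$ and $T_j=[\int\varphi_{i,j}\,d\nu_{i',j}]_{i,i'}$. These matrices are bounded, and
$$T_j\operatorname{diag}(w')T_{j'}^\top=\operatorname{diag}(w)+O(\Delta),\qquad j\ne j'.$$
Hence their inverses are bounded. The span of $\nu_{1,j},\ldots,\nu_{k,j}$ therefore has a basis $\tilde\nu_{1,j},\ldots,\tilde\nu_{k,j}$ of bounded total variation that is biorthogonal to the $\varphi_{i,j}$.

The coefficients of $\nu$ in the resulting product basis are integrals of fixed polynomials. Consequently, $\nu=\sum_iw_i\prod_j\tilde\nu_{i,j}+O(\Delta)$ in total variation. It remains to prove that $\|\tilde\nu_{i,j}-\mu_{i,j}\|_W=O(\Delta)$.

Fix $j\ne j'$. Let $f$ and $\tilde f$ be the vectors of Fourier transforms of $(\mu_{i,j})_i$ and $(\tilde\nu_{i,j})_i$. The $(j,j')$ marginals of $\mu$ and $\nu$ have transforms $f(x)^\top g(y)$ and $\tilde f(x)^\top\tilde g(y)$. Here $g$ is the transform of $\operatorname{diag}(w)(\mu_{i,j'})_i$, and $\tilde g$ is the transform of $B(\tilde\nu_{i,j'})_i$ for a matrix $B=\operatorname{diag}(w)+O(\Delta)$.

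*Step 2: low frequencies.* Let $X(t)$ be the matrix with columns $f(2^{-l}t)$, $0\le l<k$. Define $\tilde X,Y,\tilde Y$ in the same way from $\tilde f,g,\tilde g$. As in [1, Proposition 26], $\det X$ and $\det Y$ do not vanish identically. Indeed, after passing to a basis with distinct vanishing orders at $0$, the leading Taylor coefficient is a nonzero multiple of a Vandermonde determinant with distinct nodes. Choose $\rho$ so that $X$ and $Y$ are invertible for $0<|t|\le4\rho$.

For $|t|=4\rho$ and $t'\in\{t,t/2\}$, the projections along $V_J$ give
$$\tilde X(t)^\top\tilde Y(t')=X(t)^\top Y(t')+O(\Delta).$$
Thus $\tilde X(t)^{-1}$ is bounded on this circle, and $Z=\tilde YY^{-1}$ satisfies $Z(t)-Z(t/2)=O(\Delta)$ there.

The only singularity of $Z$ in the disc is a possible pole at $0$, of order bounded in terms of $\mu$. Its Laurent coefficients satisfy $(1-2^{-n})Z_n=O(\Delta(4\rho)^{-n})$, so $Z=Z_0+O(\Delta)$ on $|t|=2\rho$. By the maximum principle, $\tilde g=Z_0g+O(\Delta)$ on $|t|\le2\rho$.

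Integration against $\varphi_{i,j'}$ is a fixed combination of derivatives of the transform at $0$. It gives $B=Z_0\operatorname{diag}(w)+O(\Delta)$, so $Z_0=I+O(\Delta)$. Repeating the argument with $j$ and $j'$ exchanged, and decreasing $\rho$ if necessary, yields
$$\tilde g-g=O(\Delta),\qquad\tilde f-f=O(\Delta)\qquad\text{on }|t|\le2\rho.\tag{7}$$
By Cauchy's estimate, the same holds for each derivative on $|t|\le\rho$.

*Step 3: dyadic frequency bands.* Let $\chi_0$ be a smooth even cutoff, supported in $[-\rho,\rho]$ and equal to $1$ on $[-\rho/2,\rho/2]$. Put $\chi(x)=\chi_0(x)-\chi_0(2x)$ and $n=J-k$. Split $\tilde\nu_{i,j}-\mu_{i,j}$ using the Fourier multipliers
$$1=\chi_0(x)+\sum_{l=1}^n\chi(2^{-l}x)+\big(1-\chi_0(2^{-n}x)\big).$$
In the norm $\|\cdot\|_W$, the first piece is $O(\Delta)$ by (7). The last piece is $O(2^{-n})=O(\Delta)$, as in the proof of Lemma 9. For the remaining pieces, use the identity
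$$(\tilde f-f)(x)^\top Y(2^{-l}x)=\big[\tilde f(x)^\top\tilde Y(2^{-l}x)-f(x)^\top Y(2^{-l}x)\big]-\tilde f(x)^\top(\tilde Y-Y)(2^{-l}x),$$
multiplied on the right by $(\chi Y^{-1})(2^{-l}x)$.

The entries of the bracket are the transforms of the projections of $\nu-\mu$ along $e_j+2^{-l-s}e_{j'}$, $0\le s<k$. The multiplier convolves them with fixed Schwartz kernels at scale $2^{-l}$, which increases $\|\cdot\|_W$ by at most a constant factor. By (7), the other term convolves the measures $\tilde\nu_{i,j}$ with kernels of integral zero and first absolute moment $O(2^{-l}\Delta)$. Its norm is therefore $O(2^{-l}\Delta)$. Each direction is used for at most $k$ values of $l$, so the sum over $l$ is $O(\Delta)$. ∎

### 9.3 Proof of Corollary 5

The minimizers exist because $\mathcal P_k$ is compact in $\|\cdot\|_W$.

(a) By the Dvoretzky–Kiefer–Wolfowitz inequality, $\max_v\|\mu_{n,v}-\pi_v\#\mu\|_W\le Cn^{-1/4}$ with probability at least $1-2Ne^{-2\sqrt n}$. On this event, apply Theorem 1 to $\mu_n$ and $\mu$ with $\varepsilon=2Cn^{-1/4}$. The first term there is at most $Cn^{-1/(8(m-1))}$, which is absorbed because $N\le n^{1/10}$. The complementary event contributes a negligible amount.

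For the lower bound, apply Theorem 6 with its integer parameter equal to $\lceil C\log n\rceil$. For large $C$, the two resulting laws of the data differ by at most $\frac12$ in total variation. Le Cam's two-point inequality gives the claim.

(b) By minimality, $\sum_v\|\pi_v\#(\mu_n-\mu)\|_W\le2\sum_v\|\mu_{n,v}-\pi_v\#\mu\|_W$. The right side has expectation at most $CJn^{-1/2}$, and Theorem 4 applies. ∎

## 10 Proofs of the Sharpness Results

Let $\phi_n$ be the density of a sum of $n$ independent uniform variables on $[-1/n,1/n]$. Then $\widehat\phi_n(t)=\operatorname{sinc}^n(t/n)$, and for $j\le n$ the $j$th derivative of $\phi_n$ has total variation norm at most $n^j$.

**Proof of Theorem 6.** The last $d-m$ coordinates will be identically zero, and the difference $\mu-\nu$ will have total mass zero. It therefore suffices to consider at most $N$ unit directions in $\mathbb R^m$.

Take the corresponding lines together with all their coordinate reflections. The points within distance $b$ of a line occupy volume at most $Cb^{m-1}$ in $[1,2]^m$. Hence some point of this cube is at distance at least $cN^{-1/(m-1)}$ from all the lines. Dilate this point by $CnN^{1/(m-1)}$ and round its coordinates. This gives a point $\xi$ with $|\xi|\le CnN^{1/(m-1)}$, whose coordinates are nonzero multiples of $\pi n$, and whose distance from every line is at least $e\sqrt m\,n$.

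Let $\alpha_j=\cos(\xi_jx)\phi_n(x)\,dx$ and $\eta=\prod_{j\le m}\alpha_j$. Then $\|\alpha_j\|\le1$. Since $\widehat\phi_n(\xi_j)=\widehat\phi_n(2\xi_j)=0$, each $\alpha_j$ has total mass zero and $\int\prod_j\cos(\xi_jx_j)\,d\eta=2^{-m}$. Thus $\|\eta\|_W\ge c/|\xi|$.

For a prescribed direction $v$, the value $\widehat\eta(tv)$ is the average of $\prod_j\widehat\phi_n(tv_j-\xi'_j)$ over the reflections $\xi'$ of $\xi$. Each product is at most $(n\sqrt m/|tv-\xi'|)^n$ in modulus. Its $L^2$ norm in $t$ is therefore at most $C\sqrt n\,e^{-n}$. Since $\pi_v\#\eta$ has bounded support, Plancherel's theorem gives $\|\pi_v\#\eta\|\le Ce^{-n/2}$.

For $\mathcal R_k$, take $\mu=\eta$ and $\nu=0$. For $\mathcal P_k$, choose probability measures $P_j\ge|\alpha_j|$ on $[-1,1]$, and put $\rho_l=\prod_j(P_j+\frac lm\alpha_j)$ for $0\le l\le m$. These are product probability measures, and
$$\sum_{l=0}^m(-1)^{m-l}\binom ml\rho_l=\frac{m!}{m^m}\,\eta.$$
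Since $m\le2k-1$, each parity class of $l$ has at most $k$ elements. Normalizing the two parity classes gives the required mixtures. The bound on $\omega_V$ follows by taking $n=\lceil C\log(1/\varepsilon)\rceil$. ∎

**Proof of Proposition 7.** Choose nonzero reals $\lambda_1,\ldots,\lambda_d$ with sum zero, and a smooth probability density $\chi$ supported in $(\frac12,1)$. For large $M$, define the complex measures
$$\alpha_j=M^{-1}\big(\chi(x)x^{\mathrm iM\lambda_j}\big)'\,dx,\qquad\alpha=\prod_j\alpha_j.$$
Each $\alpha_j$ has total mass zero and bounded total variation. The function $\prod_jx_j^{-\mathrm iM\lambda_j}$ is $CM$-Lipschitz on $[\frac12,1]^d$, and its integral against $\alpha$ has modulus at least $c$. After multiplying $\alpha_1$ by $\mathrm i$ if necessary, $\eta=\operatorname{Re}\alpha$ satisfies $\|\eta\|_W\ge c/M$.

Up to that factor,
$$\widehat\alpha_j(M\tau)=\mathrm i\tau\int\chi(x)e^{\mathrm iM(\lambda_j\log x-\tau x)}\,dx.$$
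If $\tau/\lambda_j\notin[\frac12,3]$, repeated integration by parts bounds the integral by $C_K(M(1+|\tau|))^{-K}$ for every $K$. If $\tau/\lambda_j\in[\frac14,4]$, the substitution $x=y/|\tau|$ turns it into
$$|\tau|^{-1-\mathrm iM\lambda_j}\int\chi(y/|\tau|)\,e^{\mathrm iM(\lambda_j\log y-y\operatorname{sgn}\lambda_j)}\,dy.$$
By van der Corput's second-derivative estimate, the last integral and its derivative in $\tau$ are $O(M^{-1/2})$. Inserting a smooth cutoff gives
$$\widehat\alpha_j(M\tau)=M^{-1/2}|\tau|^{-\mathrm iM\lambda_j}b_j(\tau)+O\big(|\tau|(M(1+|\tau|))^{-K}\big),$$
where $b_j$ is bounded in $C^1$ and supported in a fixed compact set not containing $0$.

Let $v$ be any unit vector. In $\prod_j\widehat\alpha_j(M\tau v_j)$, the oscillating powers of $|\tau|$ cancel because $\sum_j\lambda_j=0$. The Fourier transform of the distribution function of $\pi_v\#\alpha$, evaluated at $M\tau$, is therefore $M^{-1-d/2}B_v(\tau)$ plus a remainder of $L^2$ norm $O(M^{-K})$. Here $B_v$ is bounded in $H^1$, uniformly in $v$ and $M$.

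The $L^1$ norm of an inverse Fourier transform is invariant under dilation of the transform and is bounded by a constant times its $H^1$ norm. The remainder is negligible on the bounded support of the distribution function. Hence $\|\pi_v\#\eta\|_W\le CM^{-(d+2)/2}$.

Rescale by constants so that $\|\alpha_j\|\le1$, and choose probability measures $P_j\ge|\alpha_j|$. For $0\le l<2d$, let $\rho_l=\prod_j(P_j+\operatorname{Re}(e^{\mathrm i\pi l/d}\alpha_j))$. The averages of $\rho_l$ over even and odd $l$ are mixtures of $d\le k$ products, and they differ by $2^{2-d}\eta$. Choosing $M$ of order $\varepsilon^{-2/(d+2)}$ proves the claim for $\mathcal P_k$, and hence for $\mathcal R_k\supset\mathcal P_k$. ∎

**Proof of Theorem 8.** Suppose that the finite nonzero slopes of $V$ lie in at most $p-1$ cosets of $q^{\mathbb Z}$, where $q$ is real and $0<|q|<1$. In the second case of the theorem, this holds with $p=2$.

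In the first case it holds with $p=2k$, with one exception. If there are fewer than $2k$ such slopes, any $q$ will do. Otherwise, take $q$ to be a ratio of two slopes of different moduli. The exception is $k=1$ with slopes $\pm b$. There, applying $\partial_y^2-b^2\partial_x^2$ to a smooth compactly supported product density gives a nonzero measure of rank at most two with zero silhouette, so $\omega_V$ is bounded below by a positive constant.

*Step 1: an exact solution on $(\mathbb C\setminus\{0\})^2$.* For $0\le i<p$, the theta series
$$\theta_i(t)=\sum_{l\in\mathbb Z}q^{il+pl(l-1)/2}\,t^{i+pl}$$
are linearly independent and satisfy $\theta_i(qt)=t^{-p}\theta_i(t)$. The real Laurent series whose $j$th coefficient is $O(e^{-cj^2})$ for some $c>0$ form an integral domain that is closed under real dilations.

Let $b$ run over representatives of the cosets. The at most $p-1$ linear equations $\sum_if_i(t)\theta_i(bt)=0$ have a nonzero solution $(f_i)$ in this domain. The function $F(x,y)=\sum_if_i(x)\theta_i(y)$ is nonzero. By the functional equation, it vanishes on every prescribed line other than the axes.

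*Step 2: truncation.* Keep the terms of $F$ in which both exponents lie strictly between $-n$ and $n$, and multiply by $(xy)^n$. The resulting polynomial $P_n$ has rank at most $p$, is divisible by $xy$, and has degree less than $2n$ in each variable. For large $n$, one of its coefficients has modulus at least $c$, and the moduli of its coefficients have bounded sum. For $v\in V$, the moduli of the coefficients of $t\mapsto P_n(tv)$ sum to $O(e^{-cn^2})$. Constants here depend on $V$.

Define
$$\eta=P_n(\partial_x/n,\partial_y/n)(\phi_{4n}\times\phi_{4n}),\qquad\text{so that}\qquad\widehat\eta(\xi)=P_n(\mathrm i\xi/n)\prod_j\operatorname{sinc}^{4n}\Big(\frac{\xi_j}{4n}\Big).$$
The measure $\pi_v\#\eta$ is obtained by applying $P_n(v\,\partial/n)$ to $\pi_v\#(\phi_{4n}\times\phi_{4n})$. Placing the derivatives on the convolution factor with the larger $|v_j|$ gives $\|\pi_v\#\eta\|\le e^{Cn-cn^2}$.

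The coefficients of a polynomial of degree $O(n)$ are at most $e^{Cn}$ times its supremum on $[-1,1]^2$. Hence $\|\eta\|\ge\sup|\widehat\eta|\ge e^{-Cn}$.

*Step 3: a lower bound for $\|\eta\|_W$.* The formula for $\widehat\eta$ gives
$$|\widehat\eta(\xi)|\le e^{Cn}\prod_j\min(1,4n/|\xi_j|)^{2n}.$$
For a large constant $B$, Plancherel's theorem therefore gives $\|\eta-\eta*\kappa_{Bn}\|_{L^2}\le\|\eta\|/4$. Since $\eta$ is supported on a square of area $4$,
$$\|\eta\|\le2\|\eta*\kappa_{Bn}\|_{L^1}\le Cn\|\eta\|_W.$$
Normalizing to $\|\eta\|=1$ yields $\|\eta\|_W\ge c/n$ and $\|\pi_v\#\eta\|_W\le Ce^{-cn^2}$ for all $v\in V$.

*Step 4: membership in the model class.* By Auerbach's lemma, the span of the first factors of $\eta$ has a basis of unit vectors whose coordinate functionals have norm one. Thus $\eta=\sum_{i\le p}\alpha_i\times\beta_i$ with $\|\alpha_i\|,\|\beta_i\|\le1$. All these factors have total mass zero, because $xy$ divides $P_n$.

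For $\mathcal R_k$, split this sum into two groups of at most $k$ terms and divide by $k$. For $\mathcal P_k$, where $p=2$, choose probability measures with $P\ge|\alpha_i|/2$ and $P'\ge|\beta_i|/2$ for $i=1,2$. Then
$$\mu=\tfrac12\sum_\pm\big(P\pm\tfrac12\alpha_1\big)\times\big(P'\pm\tfrac12\beta_1\big),\qquad\nu=\tfrac12\sum_\pm\big(P\pm\tfrac12\alpha_2\big)\times\big(P'\mp\tfrac12\beta_2\big)$$
belong to $\mathcal P_2$ and satisfy $\mu-\nu=\eta/4$. Taking $n=\lceil C\sqrt{\log(1/\varepsilon)}\,\rceil$ completes the proof. ∎
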